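# The cost of complementing and determinizing Emerson–Lei automata, for every acceptance condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach to every Emerson–Lei acceptance condition an integer $w$, its *conflict width*. We prove that complementing and determinizing $n$-state automata with this condition both cost $2^{(w+o(1))\,n\log n}$ states. The upper bounds produce Büchi automata and deterministic Rabin automata, and the lower bound holds for every output condition. We also determine the worst case over all conditions with $k$ colours. Complementation into Büchi automata costs $(\Theta(n))^{n\binom{k}{\lfloor k/2\rfloor}}$ states, with absolute constants, for all $n\ge2$ and $k\ge1$.

## 1. Introduction

### 1.1 Setting

Let $\Gamma$ be a set of $k\ge1$ colours. A *condition* is a family $\mathcal F\subseteq 2^\Gamma$. Its members are *accepting*, and all other subsets of $\Gamma$ are *rejecting*. These are exactly the families defined by Emerson–Lei formulas, that is, by Boolean combinations of atoms $\mathsf{Inf}(x)$ and $\mathsf{Fin}(x)$.

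An *$\mathcal F$-automaton* has a set $Q$ of $n$ states, a set $I$ of initial states, and transitions $(p,a,S,q)$, where $a$ is a letter and $S\subseteq\Gamma$. The *limit* of a run is the set of colours that it sees infinitely often. A word is accepted if some run from $I$ has an accepting limit. Deterministic automata are complete. Logarithms are in base 2, and
$$W=\binom{k}{\lfloor k/2\rfloor}=\Theta(2^k/\sqrt k).$$

We study the number of states needed, in the worst case over $n$-state $\mathcal F$-automata, by four kinds of output.

| Quantity | Output |
|---|---|
| $\mathrm{Comp}_{\mathcal F}(n)$ | nondeterministic Büchi automaton for the complement |
| $\mathrm{Comp}^{\mathrm{EL}}_{\mathcal F}(n)$ | nondeterministic automaton for the complement, with any colours and any condition |
| $\mathrm{Det}_{\mathcal F}(n)$ | equivalent deterministic Rabin automaton |
| $\mathrm{Det}^{\mathrm{par}}_{\mathcal F}(n)$ | equivalent deterministic parity automaton |

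We write $\mathrm{Comp}(n,k)$, and so on, for the maximum over all conditions with $k$ colours. A deterministic automaton is complemented by negating its condition. Hence $\mathrm{Comp}^{\mathrm{EL}}$ is a lower bound for complementation and determinization into every type of output.

### 1.2 Previous results

Tight bounds have been found for one class of conditions at a time.

- Büchi complementation costs about $(0.76n)^n$ states (Yan [22], Schewe [20]). Determinization into Rabin automata costs about $(1.65n)^n$ (Schewe [20], Colcombet and Zdanowski [8]).
- For Rabin automata with $r$ pairs, Kupferman and Vardi [12] complement with $2^{O(rn\log n)}$ states. Cai, Zhang and Luo [7] proved an almost matching lower bound, which allows exponentially many pairs.
- Streett and parity automata were treated by Cai and Zhang [5, 6], and parity automata more precisely by Schewe and Varghese [21].

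Cai and Zhang [5] showed that the two operations have the same cost, up to a constant factor in the exponent, for each of these classes. They asked whether this is always so.

For general Emerson–Lei automata, Safra and Vardi [19] proved that the blow-up is doubly exponential. The best upper bound for complementation is
$$O\big(n^{2^k}(0.76nk)^{n2^k}\big),$$
due to Havlena, Lengál and Šmahlíková [9]. Determinizing the disjuncts of a disjunctive normal form separately gives $2^{O(2^kn\log(nk))}$ states [10]. Alexaj, Havlena, Lengál, Li and Mazzocchi [2] recently obtained a single-exponential complementation for the subclass of elevator automata. To my knowledge, no tight bound was known for an arbitrary condition, or as a function of $n$ and $k$.

### 1.3 New results

**Definition.** A *conflict family* of $\mathcal F$ is a family of accepting sets such that each member has a rejecting subset and the union of any two or more members is rejecting. The *conflict width* $w(\mathcal F)$ is the largest size of a conflict family.

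A conflict family is an antichain, so $w(\mathcal F)\le W$ by Sperner's theorem.

**Theorem 1 (every condition).** Let $\mathcal F$ have conflict width $w$. There is a constant $c=c(\mathcal F)$ such that, for all $n\ge2$,
$$\Big(\frac{n}{c\log n}\Big)^{wn}\ \le\ \mathrm{Comp}^{\mathrm{EL}}_{\mathcal F}(n)\ \le\ \mathrm{Comp}_{\mathcal F}(n),\ \mathrm{Det}_{\mathcal F}(n)\ \le\ c^n\,n^{wn}.$$
In particular, all three quantities are $2^{(w+o(1))n\log n}$.

If $\emptyset$ is rejecting or $w\le1$, then also $\mathrm{Comp}_{\mathcal F}(n),\mathrm{Det}_{\mathcal F}(n)\ge(n!)^w$. Both are then $n^{wn}$ up to a factor $2^{O(n)}$.

This answers Cai and Zhang's question positively for every fixed Emerson–Lei condition. Even the coefficients of $n\log n$ agree.

**Theorem 2 (worst case).** There is an absolute constant $c$ such that, for all $n\ge2$ and $k\ge1$:

1. $(n/e)^{nW}\le\mathrm{Comp}(n,k)\le(cn)^{nW}$.
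2. $n^{nW/4}\le\mathrm{Comp}^{\mathrm{EL}}(n,k)\le(cn)^{nW}$.
3. $(n/e)^{nW}\le\mathrm{Det}(n,k)\le(cnk)^{nW}$.
4. $\mathrm{Det}^{\mathrm{par}}(n,k)=2^{\Theta(nW\log(nW))}$.

Part 1 divides the exponent of [9] by $\Theta(\sqrt k)$, removes $k$ from the base, and is optimal up to the constant in the base.

**Examples.**

- We have $w=0$ exactly when $\mathcal F$ is closed under subsets, as co-Büchi conditions are.
- Büchi, generalized Büchi, parity and Streett conditions are closed under union, so $w\le1$.
- Width is subadditive under disjunction. A Rabin condition with $r$ pairs on distinct colours has $w=r$.
- "Exactly $j$ colours occur infinitely often" has $w=\binom kj$ for $j\ge1$.
- "The number of colours occurring infinitely often is neither 0 nor 2" has $w=2$ for $k\ge2$. It is not a disjunction of fewer than $k$ union-closed conditions, because no disjunct can contain two singletons. So the true exponent can be far below the number of disjuncts in any disjunctive normal form.

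**Method.** We run Safra's construction for all accepting sets at once, and let the larger sets restrict the smaller ones. The nesting resembles Safra's determinization of Streett automata [18], but it follows the inclusion order rather than a tree. Among the sets that remain relevant to one state, every antichain is a conflict family. Dilworth's theorem therefore splits these sets into $w$ chains, and a telescoping count shows that each chain contributes one factor $n^n$.

Besides textbook results, we use one theorem as a black box. It is needed only for the upper bound in parts 1 and 2 of Theorem 2.

**Alekseev's theorem** ([1]; see also Pippenger [16]). The number $M_k$ of union-closed families of subsets of a $k$-set is $2^{(1+o(1))W}$.

## 2. Safra forests

This section restates the mechanism of Safra [18], close to Schewe's history trees [20], in the form that we need.

A *forest over a finite set $X$* is an ordered forest together with a map from $X$ **onto** its nodes. The image of an element is its *host*. Siblings are ordered from oldest to youngest, and the roots count as siblings. We compare nodes in post-order: a node precedes its proper ancestors, and the subtree of an older sibling precedes that of a younger one.

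Suppose that we are given edges from $X$ to a set $X'$, some of them *marked*. The forest is *updated* as follows.

1. Add a new youngest root, and give every old node $v$ a new youngest child $v^+$.
2. An edge whose source is hosted by $v$ *proposes* $v^+$ if it is marked, and $v$ otherwise. The host of $q\in X'$ is the first node in post-order proposed by an edge into $q$. If no edge enters $q$, its host is the new root.
3. Delete every node whose subtree hosts no element of $X'$.
4. A remaining node *flashes* if it hosts nothing while all its proper ancestors host something. A flashing node takes over all elements of its subtree, and its proper descendants are deleted.

The result is a forest over $X'$. Surviving nodes keep their identity.

Consider an infinite sequence of updates over sets of size at most $n$. A *path* is an infinite sequence of consecutive edges, starting at any time.

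**Lemma 3.**

(a) If a node $v$ flashes infinitely often, then some path takes, between any two consecutive flashes of $v$, a marked edge whose source is hosted by $v$.

(b) If no node flashes infinitely often, then every path eventually has a constant host and takes only finitely many marked edges.

*Proof.* (a) Let $t_1<t_2<\cdots$ be the times just after the flashes of $v$. At each of these times $v$ is a leaf. From $t_1$ on, no proper ancestor of $v$ flashes, since $v$ is never deleted. Call an edge *good* if it is marked and its source is hosted by $v$.

The following invariant holds from time $t_i$ until just before the next flash of $v$:

> Each element in the subtree of $v$ is reachable from an element hosted by $v$ at time $t_i$. If it is hosted strictly below $v$, it is so reachable through a good edge.

Indeed, step 2 places an element in the subtree of $v$ only through an edge that starts in this subtree. It places the element strictly below $v$ only if that edge is good or starts strictly below $v$. Flashes strictly below $v$ keep elements strictly below $v$.

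Just before $v$ flashes, all elements of its subtree are strictly below it. So every element hosted by $v$ at time $t_{i+1}$ is reachable, through a good edge, from one hosted by $v$ at time $t_i$. König's lemma gives the required path.

(b) Add a virtual parent above the roots, which hosts nothing and never flashes. Fix a path. Suppose that it eventually stays in the subtree of a node $v$, as is true for the virtual parent. From some time on, neither $v$ nor any ancestor of $v$ flashes.

Step 4 only moves elements upwards, so the path is in the subtree of $v$ after each step 2 as well. Step 2 gives it a host no later than the node proposed by its own edge. This has two consequences.

- If the path is in the subtree of a child of $v$, it is next in the subtree of that child or of an older one.
- If it is hosted by $v$ and takes a marked edge, it is next in the subtree of a child of $v$.

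A node never gains older siblings. Hence either the path eventually stays at $v$ and takes no more marked edges, or it eventually stays in the subtree of one child of $v$. In the second case, repeat the argument with that child. The forests have at most $n$ nodes, so this process stops. ∎

## 3. The construction

Fix an $\mathcal F$-automaton $\mathcal A$. Let $\mathcal F_0$ consist of the sets all of whose subsets are accepting, and put $\mathcal G=\mathcal F\setminus\mathcal F_0$. Every member of $\mathcal G$ is nonempty and has a rejecting subset. Every accepting superset of a member of $\mathcal G$ belongs to $\mathcal G$.

The construction has a deterministic version D and a nondeterministic version N.

### 3.1 Configurations

A configuration contains the set $R\subseteq Q$ of currently reachable states and a system of forests. The system is specified for each $A\in\mathcal G$, in order of decreasing size.

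- A state $q\in R$ is *$A$-active* if $A\subseteq g_B(q)$ for every $B\in\mathcal G$ such that $B\supsetneq A$ and $q$ is $B$-active.
- The *$A$-context* of $q$ is the list of hosts $h_B(q)$, indexed by these sets $B$.
- An *$A$-cell* is a class of $A$-active states with the same $A$-context. The configuration has one forest over each $A$-cell, called an *$A$-forest*.
- Each $A$-active state $q$ thus has a host $h_A(q)$. It also has a *guard* $g_A(q)\subsetneq A$, defined below.

A guard expresses the hypothesis that a run confined to the colours of $A$ is in fact confined to $g_A(q)$.

**Guards in version D.** Each node of an $A$-forest *awaits* a colour of $A$. We put $g_A(q)=A\setminus\{x\}$, where $x$ is the colour awaited by $h_A(q)$.

**Guards in version N.** Each $q\in R$ carries a *type* $\tau(q)$, which is a possibly empty union-closed family of rejecting sets. We put
$$g_A(q)=\bigcup\{S\in\tau(q):S\subseteq A\}.$$
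This set is empty or rejecting, so it differs from $A$. It is defined whether or not $q$ is $A$-active.

### 3.2 Steps

Initially $R=I$ and every forest has a single node. In version N the initial types are arbitrary.

On a letter $a$, replace $R$ by its set of $a$-successors. In version N, choose the new types arbitrarily. Then process the sets $A\in\mathcal G$ in order of decreasing size. When $A$ is reached, the new $A$-cells are already determined.

For each new $A$-cell $X'$, let $X$ be the old $A$-cell with the same context. If there is none, use $X=\emptyset$ with the empty forest. Update the forest over $X$ along the transitions
$$(p,a,S,q)\quad\text{with } p\in X,\ q\in X',\ S\subseteq A .$$
Such a transition is marked if $S\not\subseteq g_A(p)$, where $g_A(p)$ is the old guard. In version N it is also marked if the new guard $g_A(q)$ differs from the old guard $g_A(p)$. Old forests that are not continued in this way are deleted.

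In version D, fix a cyclic order on $A$. A new node awaits a fixed first colour, and a flashing node advances to the next colour.

**The extra node.** If $\mathcal F_0\ne\emptyset$, we add a breakpoint construction [15]. The configuration stores a maximal member $Z$ of $\mathcal F_0$, a set $O\subseteq R$ (initially $I$), and one *extra node*. In each step, replace $O$ by its successors along transitions whose colours lie in $Z$.

- If the result is nonempty, the extra node flashes.
- Otherwise the extra node is replaced by a new one, $Z$ advances cyclically through the maximal members of $\mathcal F_0$, and $O$ is reset to the new $R$.

If an extra node flashes infinitely often, König's lemma gives a run whose limit lies in $Z$, and hence belongs to $\mathcal F_0$. Conversely, suppose that a run has its limit inside a maximal member $Z$. After a sufficiently late reset to $Z$, the set $O$ never becomes empty, so there are only finitely many resets. Thus

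$$\text{an extra node flashes infinitely often}\iff\text{some run has its limit in }\mathcal F_0. \tag{1}$$

### 3.3 Correctness

**Lemma 4.** In either version, if no node flashes infinitely often in a computation on $u$, then $\mathcal A$ rejects $u$.

*Proof.* By (1), it suffices to exclude a run with limit $S\in\mathcal G$. Given such a run, we claim that for each $A\in\mathcal G$ with $A\supseteq S$ one of the following holds:

- the run is eventually never $A$-active;
- the run is eventually always $A$-active, with a constant host and a constant guard that contains $S$.

We use downward induction on $A$. By the induction hypothesis, the run's $A$-activity and $A$-context are eventually constant. Suppose that it is eventually $A$-active. Its transitions eventually have colours in $S\subseteq A$, so a suffix of the run is a path for the successive updates of a single $A$-forest.

By Lemma 3(b), its host is eventually constant and its transitions are eventually unmarked. Its guard is then eventually constant. In version D this is because the host stops flashing, and in version N because changes of guard are marked. Unmarked transitions have their colours in the guard, so the guard contains $S$. This proves the claim.

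Applied to the proper supersets of $S$, the claim shows that the run is eventually $S$-active. Applied to $S$, it then gives a guard that contains $S$ and is a proper subset of $S$. This is impossible. ∎

**Lemma 5.** In version D, if some node flashes infinitely often on $u$, then $\mathcal A$ accepts $u$.

*Proof.* For an extra node, use (1). For a node $v$ of an $A$-forest, take the path from Lemma 3(a). It starts at a reachable state and has all its colours in $A$. Between consecutive flashes it sees the colour awaited by $v$, and this colour cycles through $A$. So the path is a suffix of a run with limit $A$. ∎

The next proof uses a Ramsey factorization, as in Büchi's original argument [4].

**Lemma 6.** In version N, if $\mathcal A$ rejects $u$, then the types can be chosen so that no node flashes infinitely often.

*Proof.* Let $R_t$ be the reachable set at time $t$. For $s<t$, let $E(s,t)$ consist of the triples $(p,S,q)$ such that $p\in R_s$ and some finite path from $p$ to $q$ reads $u[s,t)$ and sees exactly the colours $S$. By Ramsey's theorem there are times $t_0<t_1<\cdots$ such that all $R_{t_i}$ are equal and all $E(t_i,t_j)$ with $i<j$ equal one set $E$.

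Let $G_i$ be the part of the run graph between times $t_i$ and $t_{i+1}$. Its vertices are the pairs $(q,t)$ with $q\in R_t$, and its edges are the transitions on the corresponding letters. Identify $(q,t_{i+1})$ with $(q,t_i)$, and call the result the *seam vertex* $q$. Closed walks below have positive length, so each of them meets the seam.

The colour sets of the closed walks through a seam vertex $p$ are exactly the sets $S$ with $(p,S,p)\in E$. Indeed, each such triple gives a closed walk. Conversely, a walk that winds around $j$ times gives $j$ consecutive triples of $E$, and these compose to a triple of $E(t_0,t_j)=E$. Each such $S$ is the limit of a run on $u$, and is therefore rejecting.

For $t_i\le t<t_{i+1}$, let the type of $q$ at time $t$ be the family of colour sets of closed walks through $(q,t)$ in $G_i$. This family is union-closed and consists of rejecting sets. Before time $t_0$, use the empty type.

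Fix $A\in\mathcal G$, and let $G_i|A$ keep only the edges whose colours lie in $A$. The guard $g_A$ of a vertex is the set of colours on the edges inside its strongly connected component of $G_i|A$. In particular, vertices of the same component have the same guard.

Consider any run with limit $S\subseteq A$. Some state $p$ occurs on it at infinitely many of the times $t_j$. Every sufficiently late time $t$, say $t_i\le t<t_{i+1}$, lies in a segment of the run that joins two such occurrences and sees exactly the colours $S$.

Cut this segment at the times $t_j$. Keep the piece from $t_i$ to $t_{i+1}$, and replace every other piece by a walk in $G_i$ with the same triple. We obtain a closed walk in $G_i|A$, with colour set $S$, through the seam vertex $p$ and the run's vertex at time $t$. So the run's guard at time $t$ is
$$\bigcup\{T\subseteq A:(p,T,p)\in E\}.$$
This set contains $S$ and does not depend on $t$. Hence only finitely many transitions of the run are marked in $A$-forests.

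Every path for an $A$-forest is a suffix of such a run. By Lemma 3(a), no node of an $A$-forest flashes infinitely often. By (1), no extra node does either. ∎

## 4. Counting configurations

Let $w=w(\mathcal F)$. For a state $q\in R$ of a configuration, let $\mathcal R(q)$ be the family of sets $A\in\mathcal G$ for which $q$ is $A$-active.

**Lemma 7.**

(a) $\mathcal R(q)$ can be partitioned into at most $w$ chains.

(b) $|\mathcal R(q)|\le\rho$, where the integer $\rho=(1+O(k^{-1/3}))W$ depends only on $k$.

*Proof.* (a) By Dilworth's theorem, it suffices to show that every antichain in $\mathcal R(q)$ is a conflict family. Its members lie in $\mathcal G$, so they are accepting and have rejecting subsets.

Let $A$ be the union of at least two members $A_i$ of the antichain, and suppose that $A$ is accepting. Then $A\in\mathcal G$, and each $A_i$ is a proper subset of $A$. Take any $B\in\mathcal R(q)$ with $B\supseteq A$. Since $q$ is $A_i$-active, we have $A_i\subseteq g_B(q)$ for every $i$. Therefore $A\subseteq g_B(q)$.

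Using this for all $B\supsetneq A$ shows that $A\in\mathcal R(q)$. Using it for $B=A$ then gives $A\subseteq g_A(q)$, a contradiction.

(b) We use a random-chain argument in the style of Kleitman [11]. For $B\in\mathcal R(q)$, choose $x_B\in B\setminus g_B(q)$. No member of $\mathcal R(q)$ properly contained in $B$ contains $x_B$.

Fix an integer $a\ge1$ and order $\Gamma$ uniformly at random. For $B\in\mathcal R(q)$ with $|B|\ge a$, consider the event that $B$ is an initial segment and $x_B$ is among the first $a$ colours. These events are disjoint: if two of them held, for $A\subsetneq B$, then $x_B$ would lie in $A$.

For $|B|=j$ the event has probability $a/\big(j\binom kj\big)$. Moreover $j\binom kj=k\binom{k-1}{j-1}\le\lceil k/2\rceil W$. Hence
$$|\mathcal R(q)|\le\frac{\lceil k/2\rceil}{a}\,W+\sum_{j<a}\binom kj .$$
For large $k$, take $a=\lceil k/2-k^{2/3}\rceil$. By Hoeffding's inequality, the last sum is at most $2^ke^{-2k^{1/3}}\le(k+1)We^{-2k^{1/3}}$. For bounded $k$, use $|\mathcal R(q)|\le2^k$. ∎

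**Lemma 8.** Fix $R$ and, in version N, the types. Up to renaming nodes, there are at most $(\kappa^\rho n^w)^n$ systems of forests. Here $\kappa=5$ in version N, and $\kappa=5k$ in version D, where the count includes the awaited colours.

*Proof.* We generate a system at random and bound from below the probability of each possible outcome.

Process the sets $A$ in order of decreasing size. The earlier choices determine the $A$-cells. For a cell of size $m$, first choose uniformly a *shape*. This is an ordered forest with positive integer weights $m_v$ that sum to $m$, together with awaited colours in version D. There are at most $4^j$ ordered forests with $j$ nodes, and $\sum_j4^j\binom{m-1}{j-1}\le5^m$. So there are at most $\kappa^m$ shapes.

Then choose uniformly an assignment of the cell's states in which each node $v$ hosts $m_v$ states. The number of such assignments is
$$\frac{m!}{\prod_v m_v!}\le\prod_v\Big(\frac m{m_v}\Big)^{m_v}.$$

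Now fix a system. For $A\in\mathcal R(q)$, let $c_A(q)$ be the size of the $A$-cell of $q$, and let $b_A(q)$ be the number of states hosted by $h_A(q)$. The reciprocal of the probability of generating this system is at most
$$\prod_{q\in R}\ \prod_{A\in\mathcal R(q)}\kappa\,\frac{c_A(q)}{b_A(q)}. \tag{2}$$

If $A\subsetneq B$ both lie in $\mathcal R(q)$, then all states in the $A$-cell of $q$ have the same $B$-host. Thus $c_A(q)\le b_B(q)$. Along a chain $A_1\subsetneq\dots\subsetneq A_j$ in $\mathcal R(q)$, the product therefore telescopes:
$$\prod_{i=1}^j\frac{c_{A_i}(q)}{b_{A_i}(q)}\le\frac{c_{A_j}(q)}{b_{A_1}(q)}\le n .$$
By Lemma 7, (2) is at most $(\kappa^\rho n^w)^n$. The probabilities of the distinct systems sum to 1, and the bound follows. ∎

There are at most $3^nW$ choices of $(R,O,Z)$, since the maximal members of $\mathcal F_0$ form an antichain. We have $\rho=O(W)$ and $k^\rho=(O(k))^W$, and Alekseev's theorem gives $M_k=2^{O(W)}$. So, for an absolute constant $c$, the number of configurations up to renaming is at most

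$$3^nW\big((5k)^\rho n^w\big)^n\le(ck)^{nW}n^{wn}\quad\text{in version D}, \tag{3}$$

$$3^nW\,M_k^{\,n}\big(5^\rho n^w\big)^n\le c^{nW}n^{wn}\quad\text{in version N}. \tag{4}$$

Every forest node hosts a state, so a configuration has at most $n\rho+1$ nodes.

## 5. The output automata

It remains to express "some node flashes infinitely often", or its negation, by a standard condition on configurations taken up to renaming.

**Deterministic Rabin automata.** Use version D. The *address* of a node in an $A$-forest consists of $A$, the addresses of the nodes in the forest's context, and the sequence of sibling indices that leads to the node. The extra node has a special address. Distinct nodes of a configuration have distinct addresses.

If a node is never deleted, then neither are its ancestors nor the nodes of its context. Sibling indices never increase. By downward induction on $A$, the address of such a node is eventually constant.

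For each address $\alpha$, introduce a Rabin pair with the following two requirements:

- in all but finitely many steps, one and the same node has address $\alpha$ before and after the step;
- in infinitely many steps, that node flashes.

Some pair is satisfied exactly when some node flashes infinitely often. By Lemmas 4 and 5 the automaton is equivalent to $\mathcal A$, and (3) bounds its size.

**Büchi automata for the complement.** Use version N, and treat the nodes as runs are treated in the complementation of semi-deterministic automata [3]. Each node is *fresh*, *pending* or *safe*, and nodes start fresh. In any step, any nodes may be declared safe, permanently. Steps in which a safe node flashes are forbidden. If no pending node remains after a step, then the step is accepting and all fresh nodes become pending.

In an accepting run every node is eventually deleted or safe, so no node flashes infinitely often. Conversely, suppose that no node flashes infinitely often. Declaring each node safe as soon as it has no future flashes gives an accepting run.

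By Lemmas 4 and 6, this automaton recognizes the complement. Its size is at most $3^{n\rho+1}$ times (4). Thus, with a larger absolute constant,
$$\mathrm{Comp}_{\mathcal F}(n)\le c^{nW}n^{wn}.$$

**Deterministic parity automata.** Use version D and, following Piterman [17], keep a list of all nodes. Deleted nodes are removed from the list, and new nodes are appended in a fixed order of addresses.

In a step, let $i$ be the first position whose node is deleted or flashes. Emit priority $2i-1$ if it is deleted and $2i$ if it flashes. If there is no such position, emit a larger odd priority.

If the least priority seen infinitely often is $2i$, then position $i$ is eventually held by one node, which flashes infinitely often. Conversely, a node that flashes infinitely often eventually keeps one position $i$. From then on, priorities at most $2i$ occur infinitely often and are all even.

The list multiplies (3) by at most $(n\rho+1)!$. Since $k\le W$ and $w\le W$, the size is $2^{O(nW\log(nW))}$.

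This proves all the upper bounds in Theorems 1 and 2.

## 6. Lower bounds

### 6.1 The witness automata

Let $A_1,\dots,A_w$ be a conflict family. We assume $w\ge1$, since otherwise there is nothing to prove. Choose rejecting sets $U_i\subseteq A_i$.

Choose sets of *markers* $P_1,\dots,P_w\subseteq Q$, each of size $m\ge1$, in one of two ways.

- *Disjoint markers:* the sets $P_i$ are pairwise disjoint.
- *Shared markers:* all $P_i$ are equal and all $U_i$ are equal. This is possible if $\emptyset$ is rejecting or $w=1$.

The remaining states are *buffers*. All states are initial. There are two kinds of letters.

- For $p\ne q$, the letter $\langle p,i,q\rangle$ has a colourless loop at every state and one more transition, from $p$ to $q$, with colours $A_i$. Taking this transition is an *$i$-move*.
- The letter $\#$ has a loop with colours $U_i$ at each marker in $P_i$, and no other transitions.

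We use two observations.

**(R)** On a word with infinitely many letters $\#$, let $J$ be the set of indices $i$ for which a given run makes infinitely many $i$-moves. Suppose that the markers are shared, or that the word offers moves into $P_i$ only with index $i$. If $|J|\ne1$, the run is rejecting.

Indeed, if $J=\emptyset$, the limit is some $U_i$. If $|J|\ge2$, every late letter $\#$ contributes a set $U_i\subseteq A_i$ with $i\in J$. The limit is then $\bigcup_{i\in J}A_i$, which is rejecting.

**(A)** If a run eventually stays at a marker $p\in P_i$, apart from infinitely many excursions $p\to q\to p$ by $i$-moves, then its limit is $A_i$. This requires that it read $\#$ only at markers in $P_i$.

### 6.2 Büchi complements and deterministic Rabin automata

The first argument adapts Michel's [14], with tuples of orders as in Cai, Zhang and Luo [7].

**Proposition 9.** Take shared markers with $P_i=Q$. Every automaton for the complement whose condition is union-closed has at least $(n!)^w$ states.

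*Proof.* For a tuple $\pi=(<_1,\dots,<_w)$ of linear orders on $Q$, let $z_\pi$ list all letters $\langle p,i,q\rangle$ with $q<_ip$, followed by $\#$. No run on $z_\pi^\omega$ has $J=\{i\}$, because it would descend forever in $<_i$. By (R), the word is rejected.

Take an accepting run of the complement automaton on $z_\pi^\omega$. It yields a reachable state $s_\pi$ and a cycle at $s_\pi$ that reads a positive power of $z_\pi$ and has an accepting colour set.

Suppose that $s_\pi=s_{\pi'}$ with $\pi\ne\pi'$. By union-closure, alternating the two cycles gives an accepting run. For some $i,p,q$, the word $z_\pi$ contains $\langle p,i,q\rangle$ and $z_{\pi'}$ contains $\langle q,i,p\rangle$. By (A), the witness automaton also accepts the resulting word, a contradiction. So the states $s_\pi$ are distinct. ∎

Büchi conditions and negations of Rabin conditions are union-closed. This proves the bound $(n!)^w$ in Theorem 1.

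### 6.3 Arbitrary output conditions

Without union-closure we cannot combine cycles from different runs. As in Yan [22], we use a single word that passes through all the situations to be distinguished. Each buffer stores $w$ independent numbers, which are erased by every $\#$.

**Proposition 10.** With either choice of markers, and with $b$ buffers, every automaton for the complement has at least $(m+1)^{wb}$ states.

*Proof.* Write $P_i=\{p_{i,1},\dots,p_{i,m}\}$. Let $f$ range over the functions that assign a value $f(i,q)\in\{1,\dots,m+1\}$ to each index $i$ and buffer $q$. Define two words:

- $x_f$ lists all letters $\langle p_{i,j},i,q\rangle$ with $q$ a buffer and $j\ge f(i,q)$;
- $y_f$ lists all letters $\langle q,i,p_{i,j}\rangle$ with $q$ a buffer and $j<f(i,q)$.

Let $u=\big(\prod_f x_fy_f\#\big)^\omega$, with the product in any fixed order.

After each $\#$, a run on $u$ is at a marker. In the next block it either stays there, or moves once to a buffer and once back to a marker. If both moves have index $i$, it goes from $p_{i,j}$ to some $p_{i,j'}$ with $j'<j$. So $|J|=1$ is impossible, and $u$ is rejected by (R).

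Fix an accepting run of the complement automaton on $u$, and let $T$ be the set of transitions that it uses infinitely often. For each $f$, choose a state $s_f$ that it visits infinitely often at the position between $x_f$ and $y_f$.

Suppose that $s_f=s_g$ with $f\ne g$. By symmetry, assume $j=f(i,q)<g(i,q)$ for some $i$ and $q$. Choose a late segment of the run that starts at $s_g$ just before $y_g$, ends at $s_f$ just after $x_f$, and uses exactly the transitions in $T$. This segment is a cycle. Repeating it forever gives a run with the same limit, which is therefore accepting.

The word read by this run contains $x_fy_g$ infinitely often. This factor has no $\#$, and it contains $\langle p_{i,j},i,q\rangle$ followed later by $\langle q,i,p_{i,j}\rangle$. By (A), the witness automaton accepts the word too, a contradiction. So the states $s_f$ are distinct. ∎

**End of the proof of Theorem 1.** Put $y=n/(w\log n)$. If $y\ge1$, use disjoint markers with $m=\lfloor y\rfloor$. Then $b\ge n(1-1/\log n)$, and $y^{1/\log n}\le2$ because $y\le n$. Proposition 10 gives
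$$\mathrm{Comp}^{\mathrm{EL}}_{\mathcal F}(n)\ge y^{wn(1-1/\log n)}\ge\Big(\frac n{2w\log n}\Big)^{wn}.$$
If $y<1$, the final bound is trivial. ∎

**Lower bounds in Theorem 2, parts 1–3.** Let $\mathcal F$ consist of the sets of size $\lceil k/2\rceil$. Then $\emptyset$ is rejecting and $w=W$. Proposition 9 gives $(n!)^W\ge(n/e)^{nW}$. Proposition 10, with shared markers and $m=\lfloor n/2\rfloor$, gives
$$(\lfloor n/2\rfloor+1)^{W\lceil n/2\rceil}\ge n^{nW/4}.\qquad∎$$

### 6.4 Deterministic parity automata

Fix a colour $x$. Let $S_1,\dots,S_r$ be the subsets of $\Gamma\setminus\{x\}$ of size $\lfloor(k-1)/2\rfloor$, so that $r\ge W/2$. Let the accepting sets be the sets $S_i\cup\{x\}$.

Take $n$ states, all initial. A letter is a function $\sigma:Q\times\{1,\dots,r\}\to\{0,1,2\}$. At state $p$ it has a loop with colours $S_i$ if $\sigma(p,i)=1$, and a loop with colours $S_i\cup\{x\}$ if $\sigma(p,i)=2$. The sets $S_i$ form an antichain. So a word is accepted exactly when one of its $N=nr$ coordinates is finitely often 0 and infinitely often 2.

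A deterministic parity automaton for this language needs $N!$ states. This is a classical argument (compare Löding [13]), by induction on $N$. For each coordinate $j$, restrict the reachable part of the automaton to the letters that are nonzero at $j$, and choose a bottom strongly connected component $K_j$. A run that takes all transitions of $K_j$ infinitely often reads a word of the language, so the least priority in $K_j$ is even.

Suppose that $K_j$ and $K_{j'}$ share a state, with $j\ne j'$. A run that takes all their transitions infinitely often is then accepting, although every coordinate of its word is infinitely often 0. So the components are disjoint.

The language is independent of finite prefixes. Hence $K_j$, restricted to the letters with value 1 at $j$, recognizes the language with $N-1$ coordinates. Each of the $N$ components thus has at least $(N-1)!$ states.

Since $N\ge\max(2,nW/2)$, we have $N!=2^{\Omega(nW\log(nW))}$. This completes the proof of Theorem 2. ∎

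### 6.5 Remarks on the model

**Small alphabets.** With one extra state $z$, Propositions 9 and 10 need only $k+5$ letters. Two letters generate all permutations of $Q$. One copies a fixed state to $z$, and one moves $z$ to another fixed state. For each colour, one letter shows that colour on a loop at $z$. The last letter is $\#$. Each $\langle p,i,q\rangle$ is replaced by a word with the same effect on $Q$.

**Parallel transitions.** The model of [2, 9] forbids transitions that differ only in their colours. Our upper bounds allow them, and the witnesses of §6.1 have none. In §6.4 they can be removed with one extra state $z$. For each $p$ in turn, move $p$ to $z$, offer its loops as transitions back to $p$ one letter at a time, and then kill any run still at $z$.

## 7. What remains open

Two gaps remain. First, the bounds on $\mathrm{Det}(n,k)$ differ by a factor $O(k)$ in the base. They give $2^{\Theta(nW\log n)}$ when $k\le n^{O(1)}$, and I do not know whether this extends to larger $k$. Second, I do not know for which conditions and outputs the factor $\log n$ in the general lower bound of Theorem 1 is necessary.
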